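\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\newcommand{\e}{\mathrm e}
\newcommand{\er}{\mathbf e_r}
\newcommand{\et}{\mathbf e_\theta}
\newcommand{\re}{\mathrm{Re}\,}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}

\title{Exactness and convergence of the edge source integral equation for wave scattering by convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the edge source integral equation of Asheim and Svensson yields the exact Green's function outside every sound-hard convex polyhedron or convex polygonal plate. The equation is coercive in a weighted $L^2$ space, with a constant that does not depend on the frequency. Hence it has no irregular frequencies and all its Galerkin discretizations are quasi-optimal. The Biot--Tolstoy--Medwin multiple diffraction series converges absolutely, at a geometric rate, and needs no additional terms for the vertices. The same integral operator, with different data, solves the sound-soft problem. The series also converges in the time domain, uniformly for all times.\\
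{\bf AMS Subject classification.} 35J05, 35L05, 45B05, 65R20, 78A45.\\
{\bf Keywords.} Edge diffraction, Edge Source Integral Equation, convex polyhedra, Green's function, coercivity.
\end{abstract}

\section{Introduction}

The transient field of a point source near an infinite rigid wedge was found in closed form by Biot and Tolstoy \cite{BT}. Medwin and coworkers \cite{MCJ} read its diffracted part as the radiation of secondary sources on the edge. The directivity of these sources was identified in \cite{SFV} and, for the frequency domain, in \cite{SCN}. For a bounded polyhedron one restricts the sources to the actual edges and lets each edge illuminate the others. This produces the Biot--Tolstoy--Medwin (BTM) series, a standard tool in room acoustics and loudspeaker modeling, whose terms are explicit integrals. The construction is usually regarded as an approximation (see for instance \cite{HM}). It uses nothing but the infinite wedge, whereas the geometrical theory of diffraction \cite{Keller} gives every vertex a coefficient of its own, determined by a boundary value problem on the sphere \cite{Smy}.

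The computational use of high orders of diffraction became practical with the work of Asheim and Svensson \cite{AS}. For convex rigid bodies they summed the series formally into an integral equation on pairs of edge points, the Edge Source Integral Equation (ESIE). Their experiments on plates and on a cube were accurate down to zero frequency and showed no irregular frequencies. The method has since been combined with boundary elements \cite{MSSS} and with impedance patches \cite{SHO}. As far as we know, the evidence in its favor has been numerical only. Three questions have remained open: whether the equation is uniquely solvable, whether the series converges, and whether its sum solves the scattering problem.

In two dimensions, exact multiple diffraction series go back to Schwarzschild's treatment of the slit \cite{Sch}. They were extended to general straight reflectors by Hannay and Thain \cite{HT}, following \v S\v tov\'\i\v cek \cite{Sto}. Those constructions do not meet the main three-dimensional difficulty. Edges intersect at vertices, so there are paths of arbitrarily high order and arbitrarily small length. In a different direction, a boundary integral equation that is coercive uniformly in the frequency is known for sound-soft star-shaped obstacles \cite{SCGS}.

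This article answers the three questions affirmatively for all convex polyhedra and convex polygonal plates, at all frequencies (Theorem \ref{thm:main}). We also treat sound-soft obstacles. There the BTM recipe gives no multiple diffraction at all, because the Dirichlet directivity vanishes along the faces. We show that the sound-hard operator, with new explicit data, gives the exact sound-soft field.

The analysis rests on two observations. First, in suitable variables the ESIE operator is the product of a damped isometry and a convolution of norm one. The convolution can nearly preserve the norm only of amplitudes carried by directions that graze the edge, and no chord of a face grazes at both ends. This gives coercivity (Section \ref{sec:stab}). Second, a Laplace transform of the exact solution along the rays leaving an edge point is, away from the source, a harmonic function of the direction. The ESIE is the Poisson formula for this function (Sections \ref{sec:ray} and \ref{sec:exact}). Two classical ideas enter the second part. One is that $A(x/|x|)\e^{-s|x|}/|x|$ is a wave whenever $A$ is harmonic on the sphere \cite{Bat}, which we use in transposed form. The other is Rubinowicz's reduction of an integral over a shadow boundary to an edge integral \cite{Rub}.

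\paragraph{A word on notation.} The letter $s$ denotes the Laplace parameter, so that $s=-ik$ corresponds to the wavenumber $k$, and $\Gamma_s(x):=\e^{-s|x|}/(4\pi|x|)$. In $L^2$ spaces, $(\cdot,\cdot)$ is the inner product and $\langle\cdot,\cdot\rangle$ is the same integral without conjugation. The superscript $+$ always refers to the sound-hard problem and the superscript $-$ to the sound-soft one.

\section{The edge source formulation}\label{sec:form}

\paragraph{The PDE problem.} Let $P\subset\mathbb R^3$ be either a compact convex polyhedron with nonempty interior or a plate, that is, a compact convex plane polygon whose two sides count as two faces. We write $\Omega:=\mathbb R^3\setminus P$, $D:=\operatorname{diam}P$, and $\Sigma$ for the union of the closed edges. A face $F$ has relative interior $F^\circ$, plane $\Pi_F$, and unit normal $n_F$ pointing into $\Omega$. We set
\[
\Lambda:=\bigcup_F(\Pi_F\setminus F^\circ),\qquad \delta(x):=\dist(x,\Lambda),\qquad \Omega':=\Omega\setminus\Lambda .
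\]
For $\re s>0$ and $f\in L^2(\Omega)$ there is a unique weak solution $v\in H^1(\Omega)$ of
\begin{equation}\label{pde}
-\Delta v+s^2v=f\quad\text{in }\Omega,\qquad
\partial_nv=0\ \ (+)\quad\text{or}\quad v=0\ \ (-)\quad\text{on }\partial\Omega .
\end{equation}
Its Green's function $G^\pm(x,y;s)$ is smooth for $x\ne y$ and holomorphic in $s$. For $\re s=0$ we define $G^\pm$ as the limit from the right half-plane. By the limiting absorption principle \cite{Wil}, its value at $s=-ik\neq0$ is the outgoing Green's function of the Helmholtz equation.

\paragraph{Coordinates at an edge.} Let $E$ be an edge, $L_E$ its line, $F_{E,0}$ and $F_{E,1}$ its faces, and $\Theta=\Theta_E\in(\pi,2\pi]$ its exterior angle. We use cylindrical coordinates about $L_E$ in which $F_{E,i}$ lies in $\theta=i\Theta$ and the frame $(\er,\et,\mathbf t)$ is right-handed. By convexity, the wedge $W_E:=\{r>0,\ 0<\theta<\Theta\}$ is contained in $\Omega$. Directions are written in Mercator coordinates,
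\[
\omega(\eta,\theta):=\tanh\eta\;\mathbf t+\sech\eta\;\er(\theta),\qquad (\eta,\theta)\in\overline S,\qquad S:=\mathbb R\times(0,\Theta).
\]
Thus $\sech\eta$ is the sine of the angle between $\omega$ and the edge, and the metric of the unit sphere is $\sech^2\eta\,(d\eta^2+d\theta^2)$. Since $P$ lies outside $W_E$,
\begin{equation}\label{dist}
\dist\big(z+\rho\,\omega(\eta,\theta),P\big)\ge \rho\,\sech\eta\;\sin\min\{\theta,\Theta-\theta,\pi/2\},\qquad z\in E,\ \rho>0.
\end{equation}
For $z\in E$ and $y\in W_E$, the direction from $z$ to $y$ is $\omega_y=\omega(\eta_y,\theta_y)$. Here $\eta_y$ depends on $z$ and $\theta_y$ does not. The angle measured from $F_{E,i}$ is $\theta_{y,i}:=|\theta_y-i\Theta|$.

With $\nu:=\pi/\Theta$ and $M(\eta,\theta):=\frac1{2\pi}\log(\cosh\nu\eta-\cos\nu\theta)$, we define
\[
p:=\partial_\theta M=\frac{\nu}{2\pi}\,\frac{\sin\nu\theta}{\cosh\nu\eta-\cos\nu\theta},\qquad
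q:=\partial_\eta M=\frac{\nu}{2\pi}\,\frac{\sinh\nu\eta}{\cosh\nu\eta-\cos\nu\theta}.
\]
Both functions are $2\Theta$-periodic in $\theta$. The function $p$ is even in $\eta$ and odd in $\theta$, the function $q$ has the opposite parities, and $\partial_\theta p=-\partial_\eta q$. For $0<\theta<\Theta$, $p(\cdot,\theta)$ is the Poisson kernel of the strip $S$. It is positive and
\begin{equation}\label{ft}
\int_{\mathbb R}p(\eta,\theta)\e^{-i\tau\eta}d\eta=\frac{\sinh(\Theta-\theta)\tau}{\sinh\Theta\tau}.
\end{equation}
The Dirichlet Green's function of $-\partial_\eta^2-\partial_\theta^2$ in $S$ is
\begin{equation}\label{stripG}
\mathcal G(\eta,\theta;\eta',\theta')=\tfrac12\big[M(\eta-\eta',\theta+\theta')-M(\eta-\eta',\theta-\theta')\big].
\end{equation}

\paragraph{Geometrical acoustics.} Let $x\in\Omega'$. A face $F$ is \emph{lit} if $x$ lies on the side of $\Pi_F$ into which $n_F$ points, and $x_F$ then denotes the mirror image of $x$ in $\Pi_F$. The visible region and the reflected beams are
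\[
V(x):=\{y:[x,y]\cap P=\emptyset\},\qquad V_F(x):=\{x_F+\lambda(z-x_F):z\in F^\circ,\ \lambda>1\},
\]
and the geometrical field is
\[
G_0^\pm(x,y;s):=\mathbf 1_{V(x)}(y)\,\Gamma_s(x-y)\pm\sum_{F\text{ lit}}\mathbf 1_{V_F(x)}(y)\,\Gamma_s(x_F-y).
\]
The boundaries of these regions consist of the lit faces and of plane \emph{zone boundaries}. An edge $E$ has a lit face exactly when $x\in W_E$. In that case it carries two zone boundaries, swept by the rays $z+\rho\,\omega(-\eta_x,\theta)$, $z\in E$, $\rho>0$, with $\theta$ as follows.
\begin{equation}\label{table}
\begin{array}{ll|c|c|c}
 & & \text{region} & \theta & \text{outward normal}\\\hline
F_{E,0}\text{ lit} & (\theta_x<\pi) & V_{F_{E,0}}(x) & \pi-\theta_x & \et\\
F_{E,0}\text{ not lit} & (\theta_x>\pi) & V(x) & \theta_x-\pi & -\et\\
F_{E,1}\text{ lit} & (\theta_x>\Theta-\pi) & V_{F_{E,1}}(x) & 2\Theta-\pi-\theta_x & -\et\\
F_{E,1}\text{ not lit} & (\theta_x<\Theta-\pi) & V(x) & \theta_x+\pi & \et
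\end{array}
\end{equation}
Let $Z(x)$ be the union of $\{x\}$ and all the closed zone boundaries. We call $(x,y)$ \emph{admissible} if $x,y\in\Omega'$ and $y\notin Z(x)$. Almost every pair is admissible.

\paragraph{Edge diffraction.} For $\omega=\omega(\eta,\theta)$ and $\omega'=\omega(\eta',\theta')$, the BTM directivity is
\begin{align*}
B^\pm(\omega,\omega'):=\;&\tfrac12\big[p(\eta+\eta',\pi+\theta-\theta')+p(\eta+\eta',\pi-\theta+\theta')\big]\\
&\pm\tfrac12\big[p(\eta+\eta',\pi+\theta+\theta')+p(\eta+\eta',\pi-\theta-\theta')\big].
\end{align*}
This is $\nu\beta/(4\pi)$ in the notation of \cite{SCN,HM}. The singly diffracted field is
\[
G_1^\pm(x,y;s):=-4\pi\sum_{E:\;x,y\in W_E}\int_E\Gamma_s(x-z)\,B^\pm(\omega_x,\omega_y)\,\Gamma_s(y-z)\,dz .
\]
By \eqref{table}, the integrand can be singular only if $y\in Z(x)$. For a sound-hard obstacle, the BTM term of order $n\ge2$ is
\begin{equation}\label{btm}
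G_n^+(x,y;s)=\frac{(-1)^n}{2^{n+1}\pi}\sum\int_{E_1}\!\!\cdots\!\int_{E_n}
\frac{\e^{-s(\ell_0+\dots+\ell_n)}}{\ell_0\cdots\ell_n}\prod_{j=1}^nB_j\;dz_n\cdots dz_1 .
\end{equation}
Here $z_0=y$, $z_{n+1}=x$, $\ell_j=|z_{j+1}-z_j|$, and $B_j$ is the directivity $B^+$ of $E_j$ evaluated at the directions from $z_j$ to $z_{j-1}$ and $z_{j+1}$. The sum runs over all sequences $E_1,F_1,E_2,\dots,F_{n-1},E_n$ such that $y\in W_{E_1}$, $x\in W_{E_n}$, and $E_j\ne E_{j+1}$ are edges of the face $F_j$, along which the path travels.

The unknown of the ESIE \cite{AS} is an amplitude $a(z\to z_1)$ attached to each oriented chord of each face. Up to a constant factor in the unknown, the equation reads, for $z\in E$,
\begin{multline}\label{esie0}
a(z\to z_1)=\mathbf 1_{W_E}(y)\,\Gamma_s(y-z)B^+(\omega_{z_1},\omega_y)\\
-\frac12\int B^+(\omega_{z_1},\omega_{z'})\frac{\e^{-s|z-z'|}}{|z-z'|}\,a(z'\to z)\,dz',
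\end{multline}
where $z'$ runs over the remaining edges of the two faces at $E$.

\paragraph{Operator form.} We label a chord by $\xi=(E,i,z,\eta)$. It starts at $z\in E$, crosses $F_{E,i}$ in the direction $\omega(\eta,i\Theta)$, and has length $\ell\le D$. Let $X$ be the set of all labels and
\[
H:=L^2(X),\qquad \|a\|^2:=\sum_{E,i}\int_E\int_{\mathbb R}|a(E,i,z,\eta)|^2\,d\eta\,dz .
\]
When $E$ and $z$ are fixed we write $a_i(\eta)$ for $a(E,i,z,\eta)$. Almost every chord ends at an interior point $z'$ of another edge. We denote the reversed chord by $\xi'=(E',i',z',\eta')$. Computing the angle that $dz'$ subtends at $z$ in two ways gives
\begin{equation}\label{jac}
\sech\eta\;d\eta=\ell^{-1}\sech\eta'\;dz'\qquad(z\text{ fixed}).
\end{equation}
We introduce the operators
\begin{align}
(U(s)a)(\xi)&:=\e^{-s\ell}\,\frac{\cosh\eta'}{\cosh\eta}\,a(\xi'),\label{U}\\
(Kb)_i(\eta)&:=\int_{\mathbb R}\big[-p(\eta+\eta',\pi)\,b_i(\eta')+p(\eta+\eta',\Theta-\pi)\,b_{1-i}(\eta')\big]d\eta',\label{K}
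\end{align}
and $T(s):=KU(s)$. In \eqref{K} the edge $E$ and the point $z$ are fixed and $\eta'$ is a variable of integration. By \eqref{jac}, the measure $\sech^2\eta\,d\eta\,dz=\ell^{-1}\sech\eta\sech\eta'\,dz\,dz'$ is invariant under $\xi\mapsto\xi'$. Therefore $U_0:=U(0)$ is an isometry of $H$. The data are the functions $g_y^\pm$, $y\in\Omega'$, which vanish on the edges with $y\notin W_E$ and are given on the other edges by
\begin{subequations}\label{g}
\begin{align}
g_y^+(\xi)&:=\Gamma_s(y-z)\big[p(\eta+\eta_y,\pi-\theta_{y,i})+p(\eta+\eta_y,\pi+\theta_{y,i})\big],\\
g_y^-(\xi)&:=(-1)^i\,\Gamma_s(y-z)\big[q(\eta+\eta_y,\pi-\theta_{y,i})-q(\eta+\eta_y,\pi+\theta_{y,i})\big].
\end{align}
\end{subequations}
The symmetries of $p$ show that $g_y^+(\xi)=\Gamma_s(y-z)B^+(\omega(\eta,i\Theta),\omega_y)$ and that $K$ has the kernel $-\frac12B^+(\omega(\eta,i\Theta),\omega(\eta',j\Theta))$. By \eqref{jac}, $(U(s)a)(\xi)\,d\eta=\ell^{-1}\e^{-s\ell}a(\xi')\,dz'$. Hence \eqref{esie0} is the case $+$ of
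\begin{equation}\label{esie}
(I-T(s))\,a_y^\pm=g_y^\pm ,
\end{equation}
and \eqref{btm} is the case $+$ of
\begin{equation}\label{Gn}
G_n^\pm(x,y;s):=2\pi\,\langle g_x^\pm,\,U(s)T(s)^{n-2}g_y^\pm\rangle,\qquad n\ge2 .
\end{equation}

\begin{theorem}\label{thm:main}
There are constants $\gamma>0$, $\kappa\in(0,1)$ and $C$, depending only on $P$, with the following properties.
\begin{itemize}
\item[(a)] If $\re s\ge-\gamma$, then $|(T(s)a,a)|\le\kappa\|a\|^2$ for all $a\in H$, and $\|T(s)^n\|\le2\kappa^n$ for all $n\geq 0$. In particular, \eqref{esie} has exactly one solution in $H$ for every $y\in\Omega'$.
\item[(b)] If $(x,y)$ is admissible and $\re s\ge0$, then
\begin{equation}\label{main}
G^\pm(x,y;s)=G_0^\pm+G_1^\pm+2\pi\,\langle g_x^\pm,U(s)a_y^\pm\rangle=\sum_{n=0}^\infty G_n^\pm(x,y;s),
\end{equation}
and
\begin{equation}\label{rate}
|G_n^\pm(x,y;s)|\le \frac{C\,\kappa^n}{\sqrt{\delta(x)\delta(y)}},\qquad n\ge2 .
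\end{equation}
\end{itemize}
\end{theorem}

Note that \eqref{rate} is uniform in the frequency, including $s=0$. It also remains uniform when $x$ or $y$ approaches an interior point of a face.

\section{Stability of the integral equation}\label{sec:stab}

\subsection{Coercivity}

Let $K_+$ be the operator obtained from \eqref{K} by replacing $-p(\cdot,\pi)$ with $p(\cdot,\pi)$. Since $\pi$ and $\Theta-\pi$ lie in $(0,\Theta)$, its kernel is the absolute value of the kernel of $K$. It is real and symmetric.

\begin{lemma}[No chord grazes twice]\label{lem:graze}
There is $R>0$ such that $\min\{|\eta|,|\eta'|\}\le R$ for every chord.
\end{lemma}

\begin{proof}
Two distinct edges of a face are not collinear. If their lines meet at an angle $\psi\in(0,\pi/2]$, every line in the plane of the face makes an angle of at least $\psi/2$ with one of them. Then $\max\{\sech\eta,\sech\eta'\}\ge\sin(\psi/2)$. If the lines are parallel at distance $h$, then $\sech\eta=h/\ell\ge h/D$. There are finitely many pairs of edges.
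\end{proof}

\begin{proposition}[Numerical radius]\label{prop:nr}
We have $\|K\|\le\|K_+\|\le1$, and there is $\kappa_0<1$ such that
\[
|(K_+U_0a,a)|\le\kappa_0\|a\|^2\qquad\forall a\in H .
\]
\end{proposition}

\begin{proof}
Take the Fourier transform in $\eta$. By \eqref{ft}, $K_+$ becomes the reflection $\tau\mapsto-\tau$ followed by a symmetric $2\times2$ matrix whose norm is
\[
m_E(\tau):=\frac{\sinh(\Theta-\pi)\tau+\sinh\pi\tau}{\sinh\Theta\tau}=\frac{\cosh(\pi-\Theta/2)\tau}{\cosh(\Theta\tau/2)} .
\]
Since $0\le\pi-\Theta/2<\Theta/2$, this even function is strictly decreasing in $|\tau|$, and $m_E(0)=1$. This proves the first assertion. Put
\[
\tau_0:=\frac{\pi}{16R},\qquad \mu:=\min_E\big(1-m_E(\tau_0)^2\big)>0,\qquad \mathcal D(a):=\|a\|^2-\|K_+a\|^2 .
\]
Split $a=a^{\rm lo}+a^{\rm hi}$ into the parts with frequencies $|\tau|\le\tau_0$ and $|\tau|>\tau_0$. Plancherel's identity gives $\mu\|a^{\rm hi}\|^2\le\mathcal D(a)$. The Cauchy--Schwarz inequality gives $|a_i^{\rm lo}(\eta)|^2\le(\tau_0/\pi)\|a_i\|^2_{L^2(\mathbb R)}$. Therefore, on the set $N:=\{\xi:|\eta|\le R\}$,
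\begin{equation}\label{N}
\int_N|a|^2\le2\,\frac{2R\tau_0}{\pi}\|a\|^2+2\|a^{\rm hi}\|^2\le\frac14\|a\|^2+\frac2\mu\mathcal D(a).
\end{equation}
By Lemma \ref{lem:graze}, $X$ is covered by $N$ and $N':=\{\xi:\xi'\in N\}$. The invariance of $\sech^2\eta\,d\eta\,dz$ gives $\int_{N'}|a|^2=\int_N|U_0a|^2$. Applying \eqref{N} to $a$ and to $U_0a$ and adding, we obtain
\begin{equation}\label{unc}
\mathcal D(a)+\mathcal D(U_0a)\ge\frac\mu4\|a\|^2 .
\end{equation}
Finally, $(K_+U_0a,a)=(U_0a,K_+a)$ is bounded in modulus both by $\|K_+U_0a\|\,\|a\|$ and by $\|K_+a\|\,\|a\|$. Hence, by \eqref{unc},
\[
|(K_+U_0a,a)|^2\le\tfrac12\big(\|K_+U_0a\|^2+\|K_+a\|^2\big)\|a\|^2\le\Big(1-\frac\mu8\Big)\|a\|^4 ,
\]
and we can take $\kappa_0:=(1-\mu/8)^{1/2}$.
\end{proof}

\begin{lemma}[The data]\label{lem:g}
The map $(y,s)\mapsto g_y^\pm$ is continuous from $\Omega'\times\mathbb C$ to $H$ and entire in $s$. If $\re s\ge0$, then $\|g_y^\pm\|^2\le C/\delta(y)$, where $C$ depends only on $P$.
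\end{lemma}

\begin{proof}
Let $y\in W_E\cap\Omega'$ and $\vartheta:=\pi-\theta_{y,i}$, so that $0<|\vartheta|<\pi$. For $|\eta|\le1$ we have $|p(\eta,\vartheta)|+|q(\eta,\vartheta)|\le C(\eta^2+\vartheta^2)^{-1/2}$. The other angle $\pi+\theta_{y,i}$ stays at distance at least $\Theta-\pi$ from $2\Theta\mathbb Z$. For $|\eta|\ge1$, the functions $p$ and $q-\frac{\nu}{2\pi}\operatorname{sgn}\eta$ are $O(\e^{-\nu|\eta|})$, uniformly in the angle. So the brackets in \eqref{g} have squared $L^2(d\eta)$ norm at most $C/|\vartheta|$.

If $r:=\dist(y,L_E)$ and $\re s\ge0$, then $\int_E|\Gamma_s(y-z)|^2dz\le1/(16\pi r)$. Rotating $y$ about $L_E$ through the angle $|\vartheta|$ takes it to a point of $\Lambda$, so $r|\vartheta|\ge\delta(y)$. This proves the bound. Continuity and holomorphy follow by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and of \eqref{rate}]
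Choose $\gamma>0$ with $\kappa:=\e^{\gamma D}\kappa_0<1$. For $\re s\ge-\gamma$ we have the pointwise inequality
\[
|T(s)a|\le K_+U(-\gamma)|a|\le\e^{\gamma D}K_+U_0|a| ,
\]
and the bound for $(T(s)a,a)$ follows from Proposition \ref{prop:nr}. Berger's power inequality \cite{Pea} states that an operator $A$ on a complex Hilbert space with numerical radius $w(A)$ satisfies $\|A^n\|\le2w(A^n)\le2w(A)^n$. It gives
\begin{equation}\label{powers}
\|T(s)^n\|\le\|(K_+U(-\gamma))^n\|\le2\kappa^n .
\end{equation}
Thus $(I-T(s))^{-1}=\sum_nT(s)^n$. Lemma \ref{lem:g} and the bound $\|U(s)\|\le1$ for $\re s\ge0$ now give \eqref{rate}, as well as the second equality in \eqref{main}.
\end{proof}

\subsection{Galerkin discretization}

As in the Laplace-domain analyses \cite{LS,HSS}, we allow the trial space to be any closed subspace.

\begin{corollary}[Quasi-optimality]\label{cor:gal}
Let $H_h\subset H$ be a closed subspace, $y\in\Omega'$ and $\re s\ge0$. There is a unique $a_h\in H_h$ such that $((I-T(s))a_h,c)=(g_y^\pm,c)$ for all $c\in H_h$, and
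\[
\|a_h\|\le\frac{\|g_y^\pm\|}{1-\kappa},\qquad
\|a_y^\pm-a_h\|\le\frac2{1-\kappa}\inf_{c\in H_h}\|a_y^\pm-c\| .
\]
Replacing $a_y^\pm$ with $a_h$ in \eqref{main} changes the field by at most $C\delta(x)^{-1/2}\|a_y^\pm-a_h\|$. No constant depends on $s$ or on $H_h$.
\end{corollary}

\begin{proof}
We have $\re((I-T(s))a,a)\ge(1-\kappa)\|a\|^2$ and $\|I-T(s)\|\le2$. Apply the Lax--Milgram and C\'ea lemmas, and then Lemma \ref{lem:g}.
\end{proof}

\section{Ray transforms of the exact solution}\label{sec:ray}

The first equality in \eqref{main} will be proved for real $s$ and then continued analytically. Throughout this section $s>0$ and a real $f\in\mathcal C_c^\infty(\Omega')$ are fixed, and $v$ is the solution of \eqref{pde} with either boundary condition. Constants may depend on $P$, $s$ and $f$. We write $d(y):=\min\{1,\dist(y,\Sigma)\}$.

\begin{lemma}[Regularity]\label{lem:reg}
The function $v$ is bounded, smooth up to each open face, and extends continuously to $\Sigma$. There is $\alpha\in(0,1)$ such that, for $y\in\Omega$ and $z\in\Sigma$,
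\[
|v(y)-v(z)|\le C|y-z|^\alpha,\qquad |\nabla^jv(y)|\le C\,d(y)^{\alpha-j},\quad j=1,2,3 .
\]
In the sound-soft case $v=0$ on $\Sigma$.
\end{lemma}

\begin{proof}
The weak maximum principle gives $|v|\le s^{-2}\max|f|$. Near a point of $\Sigma$ we map $\Omega$ onto a half-space. For a polyhedron, which is a Lipschitz domain, this is done by a bi-Lipschitz map. For a plate, we first send the local sector to a half-plane by a bi-Lipschitz map of its plane, and then halve the angle about the edge of that half-plane. In both cases the map and its inverse have bounded derivatives, and distances to points of $\Sigma$ change by bounded factors. After even ($+$) or odd ($-$) reflection we have a weak solution, in a ball, of a uniformly elliptic equation in divergence form with bounded coefficients and bounded right-hand side. The De Giorgi--Nash theorem \cite[Theorem 8.24]{GT} says that it is H\"older continuous. This proves the first estimate and the last assertion.

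For a small $c>0$ depending on $P$, the ball of radius $c\,d(y)$ about $y$ meets $\partial P$ at most in one flat disc. We reflect $v$ across that disc, if there is one. The derivative bounds are then the interior estimates for $v-v(z)$, where $z$ is a point of $\Sigma$ nearest to $y$.
\end{proof}

Fix an edge $E$ and an interior point $z$ of $E$. The basic object is the vector
\begin{equation}\label{J}
J_z(\eta,\theta):=\sech\eta\int_0^\infty\nabla v\big(z+\rho\,\omega(\eta,\theta)\big)\,\e^{-s\rho}\,d\rho,\qquad(\eta,\theta)\in\overline S .
\end{equation}
For $\theta=i\Theta$, the gradient on $F_{E,i}$ is understood as the limit from $\Omega$ on the side of that face.

\begin{lemma}[Boundary behavior]\label{lem:J}
The function $J_z$ is bounded and continuous on $\overline S$. For $\theta\in\{\pi,\Theta-\pi\}$ we have $|J_z(\eta,\theta)|\le C\sech^\alpha\eta$, with $C$ independent of $z$.
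\end{lemma}

\begin{proof}
Let $0<\beta<1$. We use $d^{-\beta}\le1+\sum_{E'}\dist(\cdot,L_{E'})^{-\beta}$ along the ray $z+\rho\omega$. For $E'=E$ the distance is $\rho\sech\eta$. For $E'\ne E$, convexity gives $L_{E'}\cap P=E'$, so $r':=\dist(z,L_{E'})>0$. The distance is then at least $|r'-\lambda\rho|$, where $\lambda\in[0,1]$ is the length of the component of $\omega$ orthogonal to $E'$. In $\int_0^\infty|r'-\lambda\rho|^{-\beta}\e^{-s\rho}d\rho$, the set $\{|r'-\lambda\rho|<r'/2\}$ contributes at most $C_z\lambda^{-1}\e^{-sr'/(2\lambda)}$, and it is empty if $\lambda=0$. Its complement contributes at most $C_z$. Both bounds are uniform in $\lambda$, so
\begin{equation}\label{ui}
\int_0^\infty d(z+\rho\omega)^{-\beta}\e^{-s\rho}d\rho\le C_z\cosh^\beta\eta\qquad\text{on }\overline S .
\end{equation}
With $\beta=1-\alpha$, Lemma \ref{lem:reg} and \eqref{ui} show that $J_z$ is bounded. With $\beta\in(1-\alpha,1)$, they show that the integrands in \eqref{J} are uniformly integrable for $\e^{-s\rho}d\rho$, locally uniformly in $(\eta,\theta)$. Each ray meets $\Sigma$ in finitely many points, so Vitali's theorem gives continuity.

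If $\theta\in\{\pi,\Theta-\pi\}$, then \eqref{dist} gives $d(z+\rho\omega)\ge c\min\{1,\rho\sech\eta\}$ with $c$ independent of $z$. The last estimate follows from Lemma \ref{lem:reg}.
\end{proof}

We need two scalar components of $J_z$:
\[
w_z:=\et\cdot J_z,\qquad
u_z:=\begin{cases}\et\cdot J_z&\text{in the case }+,\\ (\et\times\omega)\cdot J_z&\text{in the case }-.\end{cases}
\]
From $u_z$ we build two functions $a$ and $b$ on $X$:
\begin{equation}\label{ab}
b_i(\eta):=(-1)^iu_z(\eta,i\Theta),\qquad a_0(\eta):=-u_z(-\eta,\pi),\qquad a_1(\eta):=u_z(-\eta,\Theta-\pi).
\end{equation}

\begin{proposition}[Transport along a face]\label{prop:transport}
The functions $a$ and $b$ belong to $H$, and $b=U(s)a$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:J} gives $a\in H$. Let $\xi$ be a chord of the face $F$, with direction $\omega=\omega(\eta,i\Theta)$. For a direction $\widetilde\omega$ parallel to $F$, put $c(\widetilde\omega):=n_F$ in the case $+$ and $c(\widetilde\omega):=n_F\times\widetilde\omega$ in the case $-$. We have
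\begin{gather*}
n_{F_{E,0}}=\et(0)=-\et(\pi),\qquad n_{F_{E,1}}=-\et(\Theta)=\et(\Theta-\pi),\\
-\omega(\eta,0)=\omega(-\eta,\pi),\qquad -\omega(\eta,\Theta)=\omega(-\eta,\Theta-\pi).
\end{gather*}
Therefore \eqref{ab} says that
\begin{align*}
b(\xi)&=\sech\eta\int_0^\infty c(\omega)\cdot\nabla v(z+\rho\omega)\,\e^{-s\rho}d\rho,\\
a(\xi)&=\sech\eta\int_0^\infty c(-\omega)\cdot\nabla v(z-\rho\omega)\,\e^{-s\rho}d\rho .
\end{align*}
The boundary condition implies that $c(\omega)\cdot\nabla v=0$ on $F^\circ$, so the first integral starts at $\rho=\ell$. Since the chord $\xi'$ starts at $z+\ell\omega$ and has direction $-\omega$, we get $b(\xi)=\sech\eta\;\e^{-s\ell}\cosh\eta'\,a(\xi')$. This is \eqref{U}.
\end{proof}

In what follows, $*$ denotes convolution in $\eta$, and
\[
k^+(\eta,\theta,\theta'):=p(\eta,\theta+\theta')+p(\eta,\theta-\theta'),\qquad
k^-(\eta,\theta,\theta'):=q(\eta,\theta+\theta')-q(\eta,\theta-\theta').
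\]

\begin{proposition}[Poisson formula]\label{prop:poisson}
For $(\eta,\theta)\in S$,
\begin{multline}\label{uP}
u_z=p(\cdot,\theta)*b_0-p(\cdot,\Theta-\theta)*b_1\\
-2\pi\int_{W_E}k^\pm(\eta-\eta_y,\theta,\theta_y)\,\Gamma_s(y-z)f(y)\,dy .
\end{multline}
In the case $-$ there are bounded functions $\Phi_0,\Phi_1$ with $\Phi_0'=-b_0$, $\Phi_1'=b_1$, such that
\begin{multline}\label{wP}
w_z=(\partial_\theta p)(\cdot,\theta)*\Phi_0-(\partial_\theta p)(\cdot,\Theta-\theta)*\Phi_1\\
+2\pi\int_{W_E}\big[p(\eta-\eta_y,\theta+\theta_y)-p(\eta-\eta_y,\theta-\theta_y)\big]\Gamma_s(y-z)f(y)\,dy .
\end{multline}
\end{proposition}

\begin{proof}
Let $(Y,\varphi):=(\partial_\theta v,\partial_\theta f)$ in the case $+$ and $(Y,\varphi):=(v,f)$ in the case $-$. Rotations commute with the Laplacian, so $-\Delta Y+s^2Y=\varphi$ in $W_E$. In spherical coordinates centered at $z$, this equation can be written as
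\begin{equation}\label{rayid}
\rho\,\e^{-s\rho}\varphi=-\partial_\rho\Big(\e^{-s\rho}\big(\partial_\rho(\rho Y)+s\rho Y\big)\Big)
-\frac{\e^{-s\rho}}{\rho}\cosh^2\eta\,(\partial_\eta^2+\partial_\theta^2)Y .
\end{equation}
Let $(\eta,\theta)$ vary in a compact subset of $S$. By \eqref{dist} and Lemma \ref{lem:reg}, $Y$ and its derivatives of order at most two with respect to $\rho\partial_\rho$, $\partial_\eta$, $\partial_\theta$ are $O(\rho^\alpha)$ as $\rho\to0$, and grow at most polynomially as $\rho\to\infty$. We may therefore integrate \eqref{rayid} over $0<\rho<\infty$, and the first term on the right contributes nothing. The function
\[
\Phi(\eta,\theta):=\int_0^\infty Y(z+\rho\omega)\,\e^{-s\rho}\,\frac{d\rho}{\rho}
\]
thus satisfies $-(\partial_\eta^2+\partial_\theta^2)\Phi=\partial_\theta h$ in the case $+$ and $-(\partial_\eta^2+\partial_\theta^2)\Phi=h$ in the case $-$, where
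\[
h(\eta,\theta):=\sech^2\eta\int_0^\infty f(z+\rho\omega)\,\e^{-s\rho}\rho\,d\rho .
\]
The support of $f$ does not meet $\partial W_E$, so $h\in\mathcal C_c^\infty(S)$. For every locally integrable $\chi$,
\begin{equation}\label{push}
\int_S\chi\,h\,d\eta\,d\theta=4\pi\int_{W_E}\chi(\eta_y,\theta_y)\,\Gamma_s(y-z)f(y)\,dy .
\end{equation}

In the case $+$ we have $\Phi=w_z=u_z$, which is bounded and continuous on $\overline S$ by Lemma \ref{lem:J}. In the case $-$ the same is true of $\Phi$, because $|v(z+\rho\omega)|\le C\min\{1,\rho^\alpha\}$. A bounded harmonic function in a strip that is continuous up to the boundary is the Poisson integral of its boundary values. Hence, with $\Phi_i:=\Phi(\cdot,i\Theta)$,
\begin{equation}\label{PhiP}
\Phi=p(\cdot,\theta)*\Phi_0+p(\cdot,\Theta-\theta)*\Phi_1+\Phi^f ,
\end{equation}
where $\Phi^f$ is the potential of $\partial_\theta h$, respectively of $h$, with the kernel \eqref{stripG}.

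In the case $+$, we have $\Phi_0=b_0$ and $\Phi_1=-b_1$. Integration by parts gives $\Phi^f=-\int_S h\,\partial_{\theta'}\mathcal G$, and $\partial_{\theta'}\mathcal G=\frac12k^+$. With \eqref{push}, this is \eqref{uP}.

In the case $-$, the identities $\partial_\theta\omega=\sech\eta\,\et$ and $\partial_\eta\omega=-\sech\eta\,(\et\times\omega)$ give $\partial_\theta\Phi=w_z$ and $\partial_\eta\Phi=-u_z$ in $S$. By continuity, $\Phi_0'=-b_0$ and $\Phi_1'=b_1$. We obtain \eqref{uP} and \eqref{wP} by differentiating \eqref{PhiP} with respect to $\eta$ and to $\theta$, and using \eqref{stripG} and \eqref{push}.
\end{proof}

\begin{corollary}[The exact solution satisfies the ESIE]\label{cor:esie}
The function $a$ of \eqref{ab} is
\[
a=2\pi\,(I-T(s))^{-1}\int_{\Omega'}g_y^\pm f(y)\,dy .
\]
\end{corollary}

\begin{proof}
Evaluate \eqref{uP} at $(-\eta,\pi)$ and at $(-\eta,\Theta-\pi)$. By \eqref{ab}, the terms containing $b$ give $(Kb)_0$ and $(Kb)_1$. The parities and the periodicity of $p$ and $q$, with $\theta_y=\Theta-\theta_{y,1}$ in the second identity, give
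\begin{align*}
k^\pm(-\eta-\eta_y,\pi,\theta_y)\,\Gamma_s(y-z)&=g_y^\pm(E,0,z,\eta),\\
-k^\pm(-\eta-\eta_y,\Theta-\pi,\theta_y)\,\Gamma_s(y-z)&=g_y^\pm(E,1,z,\eta).
\end{align*}
Thus $a=Kb+2\pi\int g_y^\pm f(y)\,dy$. By Proposition \ref{prop:transport}, $a\in H$ and $Kb=T(s)a$. The result follows from Theorem \ref{thm:main}(a).
\end{proof}

\section{Exactness of the edge source representation}\label{sec:exact}

We keep the notation of Section \ref{sec:ray}. We extend $w_z$ to $\theta\notin\Theta\mathbb Z$ as a $2\Theta$-periodic function of $\theta$, odd in the case $+$ and even in the case $-$. The right-hand side of \eqref{uP} in the case $+$, and that of \eqref{wP} in the case $-$, have these symmetries. They therefore represent the extended function. For $x\in W_E\cap\Omega'$ the angles $\theta_x\pm\pi$ are not in $\Theta\mathbb Z$, and we can define
\[
A_z(x):=w_z(-\eta_x,\theta_x+\pi)-w_z(-\eta_x,\theta_x-\pi).
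\]

\begin{proposition}[Representation by edge sources]\label{prop:rep}
For $x\in\Omega'$,
\[
v(x)=\int_\Omega G_0^\pm(x,y;s)f(y)\,dy+\sum_{E:\;x\in W_E}\int_E\Gamma_s(x-z)\,A_z(x)\,dz .
\]
\end{proposition}

\begin{proof}
We apply Green's second identity to $v$ and $\Gamma_s(x-\cdot)$ in $V(x)$, and to $v$ and $\pm\Gamma_s(x_F-\cdot)$ in $V_F(x)$ for every lit face, and we add the results. To justify this near $\Sigma$, multiply the vector fields $\Gamma_s\nabla v-v\nabla\Gamma_s$ by a cutoff that vanishes within distance $\varepsilon$ of $\Sigma$ and equals one beyond distance $2\varepsilon$. By Lemma \ref{lem:reg}, the terms containing the gradient of the cutoff are $O(\varepsilon^{-1}\varepsilon^2\varepsilon^{\alpha-1})=O(\varepsilon^\alpha)$. By the same lemma and \eqref{dist}, $|\nabla v|$ is locally integrable on the zone boundaries. At infinity $\Gamma_s$ decays exponentially, while $v$ and $\nabla v$ are bounded.

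On a lit face the integrands cancel, since $v$ and $\Gamma_s(x-\cdot)\pm\Gamma_s(x_F-\cdot)$ satisfy the same boundary condition. Each zone boundary lies in a plane through the corresponding source point $x^*\in\{x,x_F\}$, so the normal derivative of $\Gamma_s(x^*-\cdot)$ vanishes on it. We are left with
\[
v(x)=\int_\Omega G_0^\pm f\,dy+\sum_{\mathcal Z}\epsilon_{\mathcal Z}\int_{\mathcal Z}\Gamma_s(x^*-y)\,\partial_Nv(y)\,dS(y).
\]
The sum runs over the zone boundaries, $N$ is the outward normal, and $\epsilon_{\mathcal Z}$ is $1$ for $V(x)$ and $\pm1$ for a reflected beam.

Parametrize $\mathcal Z$ by $y=z+\rho\,\omega(-\eta_x,\theta)$, with $\theta$ as in \eqref{table}, and put $l:=|x-z|=|x^*-z|$. Then $|x^*-y|=l+\rho$ and $dS=l^{-1}(l+\rho)\sech\eta_x\,d\rho\,dz$. Hence
\[
\int_{\mathcal Z}\Gamma_s(x^*-y)\,\et\cdot\nabla v\,dS=\int_E\Gamma_s(x-z)\,w_z(-\eta_x,\theta)\,dz .
\]
Including the signs, the four rows of \eqref{table} contribute
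\begin{gather*}
\pm w_z(-\eta_x,\pi-\theta_x),\qquad -w_z(-\eta_x,\theta_x-\pi),\\
\mp w_z(-\eta_x,2\Theta-\pi-\theta_x),\qquad w_z(-\eta_x,\theta_x+\pi).
\end{gather*}
With our extension of $w_z$, the first two expressions agree, and so do the last two. Each edge with $x\in W_E$ contributes one from each pair, and their sum is $A_z(x)$.
\end{proof}

\begin{proposition}[The source amplitudes]\label{prop:amp}
For $x\in W_E\cap\Omega'$,
\begin{multline*}
\Gamma_s(x-z)A_z(x)=\sum_{i=0}^1\int_{\mathbb R}g_x^\pm(E,i,z,\eta)\,b_i(\eta)\,d\eta\\
-4\pi\,\Gamma_s(x-z)\int_{W_E}B^\pm(\omega_x,\omega_y)\,\Gamma_s(y-z)f(y)\,dy .
\end{multline*}
\end{proposition}

\begin{proof}
In the case $+$ we insert \eqref{uP} in the definition of $A_z(x)$. Since $p$ is even in $\eta$ and odd in $\theta$, the coefficient of $b_i(\eta)$ is
$p(\eta+\eta_x,\pi-\theta_{x,i})+p(\eta+\eta_x,\pi+\theta_{x,i})$. The four terms containing $f$ add up to the kernel $-4\pi B^+(\omega_x,\omega_y)$.

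In the case $-$ we insert \eqref{wP}. The four terms containing $f$ add up to $-4\pi B^-(\omega_x,\omega_y)$. Put
\[
Q_i:=q(\cdot,\pi-\theta_{x,i})-q(\cdot,\pi+\theta_{x,i}),
\]
which is a smooth, odd and exponentially decaying function. Since $\partial_\theta p=-\partial_\eta q$ and $q$ is even in $\theta$, the term containing $\Phi_i$ is
\[
(Q_i'*\Phi_i)(-\eta_x)=(Q_i*\Phi_i')(-\eta_x)=-\int_{\mathbb R}Q_i(\eta+\eta_x)\,\Phi_i'(\eta)\,d\eta .
\]
It remains to recall that $-\Phi_i'=(-1)^ib_i$ and to compare with \eqref{g}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Only the first equality in \eqref{main} is left. Fix $x\in\Omega'$ and $s>0$, and take a real $f\in\mathcal C_c^\infty(\Omega'\setminus Z(x))$. For $y$ in the support of $f$ the integrand of $G_1^\pm$ is continuous, so Fubini's theorem applies. Propositions \ref{prop:rep} and \ref{prop:amp} give
\[
v(x)=\int_\Omega(G_0^\pm+G_1^\pm)(x,y;s)f(y)\,dy+\langle g_x^\pm,b\rangle .
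\]
By Proposition \ref{prop:transport} and Corollary \ref{cor:esie},
\[
\langle g_x^\pm,b\rangle=\int_\Omega2\pi\,\langle g_x^\pm,U(s)a_y^\pm\rangle\,f(y)\,dy .
\]
On the other hand, $v(x)=\int_\Omega G^\pm(x,y;s)f(y)\,dy$. All these kernels are continuous in $y$ on the open set $\Omega'\setminus Z(x)$, and $f$ is arbitrary. This proves \eqref{main} for $s>0$.

For an admissible pair, $G_0^\pm$, $G_1^\pm$, $g_x^\pm$, $g_y^\pm$ and $U(s)$ are entire functions of $s$. By \eqref{powers}, $(I-T(s))^{-1}$ is holomorphic for $\re s>-\gamma$. The identity theorem extends \eqref{main} to $\re s>0$, and continuity extends it to $\re s=0$.
\end{proof}

\section{Estimates in the time domain}

Consider the wave equation in $\Omega$ with unit speed, either boundary condition, vanishing initial data, and a point source at $y$ that emits a bounded causal signal $\psi$. Its solution $\mathsf u^\pm(x,\cdot)$ is the causal distribution whose Laplace transform is $G^\pm(x,y;s)\,\mathcal L\{\psi\}(s)$.

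\begin{corollary}[Impulse responses]\label{cor:time}
Let $(x,y)$ be admissible. Each $G_n^\pm(x,y;\cdot)$ is the Laplace transform of a finite measure $\mathsf h_n^\pm$ with compact support in $(0,\infty)$, and
\begin{equation}\label{tv}
\int_0^\infty\e^{\gamma t}\,d|\mathsf h_n^\pm|(t)\le C_{x,y}\,\kappa^n .
\end{equation}
Consequently, for every $N\ge0$,
\[
\Big\|\mathsf u^\pm(x,\cdot)-\sum_{n=0}^N\mathsf h_n^\pm\star\psi\Big\|_{L^\infty(0,\infty)}\le \frac{C_{x,y}}{1-\kappa}\,\kappa^{N+1}\,\|\psi\|_{L^\infty(0,\infty)} ,
\]
where $\star$ denotes convolution in time.
\end{corollary}

\begin{proof}
The claim \eqref{tv} is clear for $n=0,1$. For $n\ge2$ we write \eqref{Gn} as an integral over paths, as in \eqref{btm}. The integrand has the form $\e^{-sL}\mathcal A$, where $L$ is the length of the path and $\mathcal A$ does not depend on $s$. Let $\mathsf h_n^\pm$ be the image of $\mathcal A\,dz_1\cdots dz_n$ under $L$. Evaluating the data at $s=-\gamma$, we have
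\[
\int\e^{\gamma L}|\mathcal A|\,dz_1\cdots dz_n=2\pi\,\big\langle|g_x^\pm|,\,U(-\gamma)\,(K_+U(-\gamma))^{n-2}|g_y^\pm|\big\rangle .
\]
By \eqref{powers} and Lemma \ref{lem:g}, this is at most $C_{x,y}\kappa^n$. The series $\sum_n\mathsf h_n^\pm$ therefore converges in total variation. By Theorem \ref{thm:main}, the Laplace transform of its sum is $G^\pm(x,y;\cdot)$. Hence $\mathsf u^\pm(x,\cdot)=\sum_n\mathsf h_n^\pm\star\psi$, and the error bound follows from \eqref{tv}.
\end{proof}

\section{Conclusions}

For convex polyhedra and convex polygonal plates, the edge source integral equation is an exact and uniformly coercive reformulation of the sound-hard scattering problem. With the data $g_y^-$ it does the same for the sound-soft problem. The waves diffracted by the vertices are already contained in the edge integrals, and a number of diffraction orders proportional to $\log(1/\varepsilon)$ gives accuracy $\varepsilon$ at all frequencies.

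The constant $\kappa_0$ is explicit in terms of the geometry, but we have not tried to make it sharp. Corollary \ref{cor:gal} covers Galerkin methods and does not cover the quadrature-based discretizations used in practice. Plates with curved rims, such as the disc, are outside the scope of the paper, because Lemma \ref{lem:graze} fails for them. For a non-convex body a wedge $W_E$ may meet the obstacle, and the Poisson formula of Section \ref{sec:ray} is then no longer available in this form.

\end{document}
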